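# Interpretable fields in Hensel minimal valued fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be a 1-h-minimal valued field of characteristic 0, for example any henselian valued field of characteristic 0. We prove that every division ring interpretable in $K$ is either interpretable in a leading term sort, or finite-dimensional over the residue field of a definable proper coarsening of the valuation. This removes dp-minimality from the classification of Halevi, Hasson and Peterzil, and answers a question of Acosta López and Hasson. We deduce an Ax–Kochen–Ershov principle for interpretable fields.

## 1. Introduction

Let $K$ be a non-trivially valued field of characteristic 0, possibly with extra structure. Write $\mathcal O,\mathfrak m,k,\Gamma$ for its valuation ring, maximal ideal, residue field and value group. Put $\mathrm{RV}_N=K^\times/(1+N\mathfrak m)\cup\{0\}$ and $\mathrm{RV}=\mathrm{RV}_1$. In residue characteristic 0, all the $\mathrm{RV}_N$ equal $\mathrm{RV}$.

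"Definable" means definable with parameters in $K^{\rm eq}$. A set is *$S$-internal* if it is the image of a definable subset of some $S^r$ under a definable map.

### Previous results

* Halevi, Hasson and Peterzil [HHP] proved that an infinite field interpretable in $K$ is definably isomorphic to a finite extension of $K$ or of $k$, provided $K$ is V-minimal, power-bounded $T$-convex, or P-minimal with generic differentiability. Johnson [J2] showed that generic differentiability is automatic in P-minimal fields. Pure algebraically closed valued fields were treated earlier in [HR]. All these structures are dp-minimal.
* Acosta López and Hasson [AH] showed that if $K$ is 1-h-minimal, every infinite definable field *with universe in $K^n$* is definably isomorphic to a finite extension of $K$. They asked for an extension to interpretable fields, under suitable assumptions on $\mathrm{RV}$.
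* Wang [W] treated fields with universe in $K^n\times k^m\times\Gamma^l$, for pure finitely ramified henselian $K$ with perfect, algebraically bounded residue field. He assumes NIP, or $\mathrm{NTP}_2$ and bounded Galois group.

### New results

The class of 1-h-minimal fields [CHR, CHRV] contains all pure henselian valued fields of characteristic 0 and their analytic expansions. It also contains the V-minimal and the power-bounded $T$-convex fields.

**Theorem A.** *Let $K$ be a 1-h-minimal valued field of characteristic 0, of any residue characteristic. Let $D$ be a division ring interpretable in $K$. Exactly one of the following holds.*

1. *$D$ is $\mathrm{RV}_N$-internal for some $N$. Equivalently, it is definably isomorphic to a division ring interpretable in the induced structure on some $\mathrm{RV}_N$.*
2. *There is a definable valuation ring $R$, with $\mathcal O\subsetneq R\subseteq K$ and $\mathbb Q\subseteq R$, whose residue field $\kappa$ embeds definably in the centre of $D$ so that $\dim_\kappa D<\infty$.*

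The case $R=\kappa=K$ is allowed. If $D$ is a field, (2) says that $D$ is definably isomorphic to a finite extension of $\kappa$.

**Theorem B.** *Let $K$ be 1-h-minimal, and either of residue characteristic 0 or finitely ramified with perfect residue field. Suppose $k$ and $\Gamma$ are stably embedded and orthogonal. Then every infinite field interpretable in $K$ is definably isomorphic to a finite extension of a field $\kappa$ as in Theorem A, or to a field interpretable in the induced structure on $k$, or to one interpretable in the induced structure on $\Gamma$.*

Orthogonality means that definable subsets of $k^a\times\Gamma^b$ are finite unions of products of definable sets. The hypothesis on $k$ and $\Gamma$ holds in all pure henselian fields of these two kinds; see [Pas] and [ADJ, Theorem 6.2].

**Corollary C.** *Let $k$ be any field of characteristic 0. Every infinite field interpretable in the valued field $k((t))$ is definably isomorphic to a finite extension of $k((t))$ or to a field interpretable in the pure field $k$.*

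These results cover arbitrary imaginaries and assume neither finite rank, NIP nor $\mathrm{NTP}_2$. For instance, they apply to $\mathbb Q((t))$, which interprets arithmetic.

Intermediate coarsenings do occur: $\mathbb C((s))((t))$ with its rank two valuation interprets $\mathbb C((s))$. Also, nothing more specific can be expected in alternative (1) at this level of generality, since arbitrary expansions of $\mathrm{RV}$ preserve 1-h-minimality [CHR, §4.1].

Together with the known descriptions of fields interpretable in $k$ and $\Gamma$, Theorem B recovers the V-minimal, $T$-convex and $p$-adically closed cases of [HHP]. We do not reprove the general P-minimal case, which is settled by [HHP, J2].

### Method

As in [OPP, HHP], we represent $D$ by the derivatives of its multiplication maps. Our maximal immersions play the role of the critical sets of [J1, HHP], and we compose maps through generic points as in [M].

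There are two new ingredients. Automorphisms fixing $\mathrm{RV}$ replace dp-rank. We also differentiate at the boundary of an arbitrary definable $\mathcal O$-submodule $I\subset K$, rather than at 0. The derivatives then lie in the residue field of $\{a:aI\subseteq I\}$, and this produces the coarsening.

## 2. Automorphisms over RV

Both theorems can be checked in an elementary extension. We therefore take $K$ saturated of large cardinality; see [HK] for why this is harmless. **In Sections 2–5 the residue characteristic is 0.**

The valuation is written multiplicatively, with the maximum norm on tuples. The letters $A,A',\dots$ denote small subsets of $K$. We take $\operatorname{acl}$ in $K$ and $\operatorname{dcl}$ in $K^{\rm eq}$. Put
$$A^+=A\cup\mathrm{RV},\qquad G_A=\operatorname{Aut}(K/A^+).$$
Elements of $G_A$ preserve $\operatorname{rv}(x-y)$. Hence they preserve norms, every $\mathcal O$-submodule of $K$, and every set $x(1+\mathfrak m)$.

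A *ball* is a set $x+a\mathcal O$ or $x+a\mathfrak m$ with $a\ne0$. A *box* is a finite product of balls. We use four facts from [CHR].

**(H1)** (Part of the definition.) For each $A^+$-definable $X\subseteq K$ there is a finite nonempty $A$-definable $C\subset K$ that *prepares* $X$: every ball missing $C$ is contained in $X$ or disjoint from $X$.

**(H2)** (Proposition 2.6.12.) $\mathrm{RV}$ is stably embedded. Consequently [CH, Appendix], tuples with the same type over $A^+$ are $G_A$-conjugate, and an imaginary fixed by $G_A$ lies in $\operatorname{dcl}(A^+)$.

**(H3)** (§5.3.) $\operatorname{acl}$ satisfies exchange.

**(H4)** (Jacobian property, Corollary 3.2.7.) For each $A^+$-definable $h:K\to K$ there is a finite nonempty $A$-definable $C$ such that $h$ is differentiable off $C$ and the following holds. If $\gamma\le1$ in $\Gamma$ and $0<|\varepsilon|<\gamma\min_{c\in C}|x-c|$, then $q=(h(x+\varepsilon)-h(x))/\varepsilon$ satisfies $q=h'(x)=0$ or $|q-h'(x)|<\gamma|h'(x)|$. In particular, $\operatorname{rv}(q)$ is constant on each ball missing $C$.

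By (H2) and compactness, a definable set is RV-internal if and only if some $G_A$ fixes it pointwise.

**Lemma 2.1.** *Let $\sigma\in G_\emptyset$, $y\in K$ and $d=\sigma y-y\ne0$. The balls $\sigma^iy+d\mathfrak m$, $i\ge0$, are pairwise disjoint. If $Y\subseteq K$ is definable, $y\in Y$ and $\sigma Y=Y$, then $y+d\mathfrak m\subseteq Y$.*

*Proof.* Since $\operatorname{rv}(\sigma^id)=\operatorname{rv}(d)$, we have $\sigma^iy\in y+id+d\mathfrak m$. The balls are therefore disjoint, as $\operatorname{char}k=0$. One of them misses a finite set preparing $Y$. It meets $Y$, so it lies in $Y$. Now apply $\sigma^{-i}$. ∎

In particular $G_A$ fixes $\operatorname{acl}(A)$ pointwise, so $\operatorname{acl}(A)\subseteq\operatorname{dcl}(A^+)$.

Call a set *$A$-homogeneous* if it is contained in a single $G_A$-orbit. For $x\in(K^\times)^r$ put $P_x=\prod_i x_i(1+\mathfrak m)$.

**Lemma 2.2.**

(a) *For $x\in K\setminus\operatorname{acl}(A)$, the orbit $G_Ax$ is $\bigcap_{c\in\operatorname{acl}(A)}\big(x+(x-c)\mathfrak m\big)$. A ball is $A$-homogeneous if and only if it misses $\operatorname{acl}(A)$.*

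(b) *Let $P=\prod B_i$ be a box and $x\in P$. Then $P$ is $A$-homogeneous if and only if each $B_i$ misses $\operatorname{acl}(Ax_{\ne i})$.*

(c) *If $\prod B_i$ is $A$-homogeneous and $a\in K^n$, then at most $n$ of the $B_i$ meet $\operatorname{acl}(Aa)$.*

(d) *Let $0\ne j\in A$. Let $x_1,\dots,x_r$ be distinct terms of an infinite $A$-indiscernible sequence whose terms are distinct modulo $j\mathcal O$. Then $\prod(x_i+j\mathcal O)$ is $A$-homogeneous.*

(e) *If $P_x$ is $A$-homogeneous and the ball $z(1+\mathfrak m)$ is $Ax$-homogeneous, then $P_{(x,z)}$ is $A$-homogeneous.*

*Proof.* (a) The orbit lies in the intersection because $G_A$ fixes $c$ and $\operatorname{rv}(x-c)$. The converse follows from (H1) and (H2). The second assertion follows from the first.

(b) Necessity follows from (a). Conversely, (a) gives $\sigma\in G_{Ax_{\neq i}}$ moving $x_i$ to any given point of $B_i$. This $\sigma$ preserves every $B_l$, so $\sigma x$ again satisfies the condition. Change the coordinates one at a time.

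(c) Choose a point $x$ of the box with $x_i\in\operatorname{acl}(Aa)$ whenever possible. Its coordinates are acl-independent over $A$ by (b). Apply (H3).

(d) Extend the sequence to one indexed by a dense order. Then $\operatorname{tp}(x_i/Ax_{\ne i})$ has realizations in infinitely many cosets of $j\mathcal O$. So $x_i+j\mathcal O$ meets no finite $Ax_{\ne i}$-definable set. Apply (b).

(e) Given $(x',z')\in P_{(x,z)}$, first move $x'$ to $x$. The image of $z'$ stays in $z(1+\mathfrak m)$, so $G_{Ax}$ can move it to $z$. ∎

By (a) and saturation, if $0<|\delta'|<|\delta|$ then every coset of $\delta\mathcal O$ contains an $A$-homogeneous coset of $\delta'\mathcal O$. Likewise $\mathcal O^\times$ contains an $A$-homogeneous coset of $\mathfrak m$.

**Lemma 2.3.** *Let $I\subseteq K$ be a definable $\mathcal O$-submodule. Let $g$ be an $A^+$-definable partial map $K\to K/I$ whose domain contains an $A$-homogeneous ball $B=x+j\mathcal O$. There are a lift $h:B\to K$ of $g|_B$ and $\lambda\in K$ such that, for all $\varepsilon\in j\mathcal O$,*
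$$|h(x+\varepsilon)-h(x)|=|\lambda\varepsilon|,\qquad |h(x+\varepsilon)-h(x)-\lambda\varepsilon|\le|\lambda\varepsilon^2/j|.$$

*Proof.* Prepare the coset $g(x)\subseteq K$ by a finite $Ax$-definable set $C$. Choose $z\in g(x)$, and let $c\in C$ be nearest to $z$. Then $z+(z-c)\mathfrak m\subseteq g(x)$, so $(z-c)\mathfrak m\subseteq I$. Hence $z-c+I$ is $G_A$-invariant.

Write $c=h_0(x)$ with $h_0$ an $A^+$-definable function. Applying $G_A$ gives $g(y)=h_0(y)+(z-c)+I$ for all $y\in B$. Take $h=h_0+(z-c)$ and $\lambda=h_0'(x)$. Since $B$ misses $\operatorname{acl}(A)$, (H4) applies to $h_0$ with $\gamma=|\varepsilon/j|$. ∎

From now on, fix the division ring $D$ and a definable surjection $\pi:K^n\to D$. All parameter sets are assumed to contain the parameters for $D$ and $\pi$.

## 3. Discrete valuations

In this section assume $\mathfrak m=t\mathcal O$ with $t\in A$. For $x\in K^\times$ define
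$$\ell_x:G_A\to k,\qquad \ell_x(\sigma)=\operatorname{res}\frac{\sigma x-x}{tx}.$$
Since $G_A$ fixes $t$ and $k$, this is a homomorphism. Moreover $\ell_{xy}=\ell_x+\ell_y$, and $\ell_x=0$ for $x\in1+\mathfrak m$. Thus $\ell_x$ depends only on $\operatorname{rv}(x)$. For a tuple $x\in(K^\times)^r$ put $\ell_x=(\ell_{x_i})_i:G_A\to k^r$.

**Lemma 3.1.** *The image $\ell_x(G_A)$ is a $k$-subspace of $k^r$. For $a\in K^n$, the image $\ell_x(G_{Aa})$ is a subspace of it of codimension at most $n$.*

*Proof.* Choose a maximal $S\subseteq\{1,\dots,r\}$ such that $P_{x_S}$ is $A$-homogeneous. Then $\ell_{x_S}$ maps $G_A$ onto $k^S$.

Let $i\notin S$. By Lemma 2.2(e), the ball $x_i(1+\mathfrak m)$ contains some $z\in\operatorname{acl}(Ax_S)$. Write $z=h(x_S)$ with $h$ an $A^+$-definable function. Homogeneity gives $h(P_{x_S})\subseteq z(1+\mathfrak m)$.

By (H4), the difference quotients of $h$ in the variable $l\in S$ have constant $\operatorname{rv}$ along each line of $P_{x_S}$ in that direction. By homogeneity this value is the same on all these lines, say $\operatorname{rv}(q_l)$. Replacing $x_l$ by $x_l(1+t)$ shows that $|q_lx_l|\le|z|$. Passing from $x_S$ to $\sigma x_S$ one coordinate at a time gives
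$$\ell_{x_i}(\sigma)=\ell_z(\sigma)=\sum_{l\in S}\operatorname{res}(q_lx_l/z)\,\ell_{x_l}(\sigma).$$
So $\ell_x(G_A)$ is the graph of a linear map on $k^S$.

Repeat this for the tuple $x_S$ over $Aa$, obtaining $S'\subseteq S$. Then $\ell_x(G_{Aa})$ is a subspace of dimension $|S'|$. The balls $x_i(1+\mathfrak m)$ with $i\in S\setminus S'$ all meet $\operatorname{acl}(Ax_{S'}a)$, and their product is $Ax_{S'}$-homogeneous. Lemma 2.2(c) gives $|S\setminus S'|\le n$. ∎

**Proposition 3.2.** *Let $D_1$ be the set of $e\in D$ that are fixed by $\ker\ell_x$ for some finite tuple $x$, depending on $e$. There is a finite tuple $b$ such that $G_{Ab}$ fixes $D_1$ pointwise.*

*Proof.* Suppose not. Since $G_{Ax}\subseteq\ker\ell_x$, no single $\ker\ell_x$ fixes all of $D_1$. Put $L=2n(n+1)$. Choose inductively $e_1,\dots,e_L\in D_1$ and tuples $\emptyset=x^0\subset x^1\subset\dots\subset x^L=x$ such that $e_i$ is fixed by $\ker\ell_{x^i}$ but not by $\ker\ell_{x^{i-1}}$.

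The vector space $V=\ell_x(G_A)$ acts by ring automorphisms on the subring of $D$ fixed by $\ker\ell_x$. For $e$ in this subring, let $V_e$ be the largest subspace of $V$ fixing $e$. Writing $e=\pi(a)$ and applying Lemma 3.1 gives $\operatorname{codim}V_e\le n$.

The image of $\ker\ell_{x^{i-1}}$ in $V$ is a subspace that fixes $e_1,\dots,e_{i-1}$ but not $e_i$. So $\bigcap_i V_{e_i}$ has codimension at least $L$. Take a minimal subfamily of the $e_i$ giving the same intersection. It has at least $2n+2$ members; call $2n+2$ of them $a_0,\dots,a_n,b_0,\dots,b_n$. By minimality, there is $\alpha_i\in V$ moving $a_i$ such that the line $k\alpha_i$ fixes all other members. Choose $\beta_i$ similarly for $b_i$.

Let $e=\sum_{i=0}^n a_ib_i$. Since $\dim V/V_e\le n$, some nontrivial combination $\alpha=\sum\lambda_i\alpha_i$ lies in $V_e$. After scaling, $\lambda_l=1$ for some $l$, and then $\alpha a_l\ne a_l$. We have
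$$0=\alpha e-e=\sum_i(\alpha a_i-a_i)b_i.$$
As $V$ is abelian, $\beta_l$ fixes every $a_i$ and every $\alpha a_i$. Applying $\beta_l$ and subtracting gives $(\alpha a_l-a_l)(\beta_lb_l-b_l)=0$. Both factors are nonzero, a contradiction. ∎

## 4. Finding a curve

The value group is now arbitrary again.

**Proposition 4.1.** *Suppose $D$ is not RV-internal. There are a definable $f:K\to D$, a ball $B=y+\varepsilon\mathcal O$, and a definable $\mathcal O$-submodule $I\subsetneq\varepsilon\mathcal O$ such that, for $z,z'\in B$:*

* **(C1)** *if $z-z'\in\mathfrak mI$, then $f(z)=f(z')$;*
* **(C2)** *if $f(z)=f(z')$, then $z-z'\in I$;*
* **(C3)** *the set $\{|\delta|:\delta\in K\setminus I\}$ has no least element.*

*Proof.* **Case 1.** Suppose there are a set $A$, an $A^+$-definable $f:K\to D$, and an $A$-homogeneous ball $B=y+\varepsilon\mathcal O$ such that $f$ is not constant on $y+\varepsilon\mathfrak m$. Put
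$$I=\{\eta\in\varepsilon\mathcal O: f\text{ is constant on }y+\eta\mathfrak m\}.$$
This is a proper submodule of $\varepsilon\mathcal O$. By homogeneity, any point of $B$ can replace $y$ in its definition. This gives (C1).

If $f(z)=f(z')$ with $z,z'\in B$, an element of $G_A$ sending $z$ to $z'$ preserves the fibre of $f$ through $z$. By Lemma 2.1 this fibre contains $z+(z'-z)\mathfrak m$. This gives (C2).

Suppose (C3) fails, so that $I=\eta\mathfrak m$ for some nonzero $\eta\in\varepsilon\mathcal O$. Since $\eta\notin I$, the map $f$ is nonconstant on each coset of $I$ in $B$. By (C1), $\mathfrak m^2\ne\mathfrak m$, so $\mathfrak m=t\mathcal O$ for some $t$.

For $x\in\mathcal O^\times$ put $g(x)=f(y+\eta x)$. Then $g$ is constant on cosets of $t^2\mathcal O$ and nonconstant on every coset of $t\mathcal O$. Working over $A'=Ay\eta t$, each $g(x)$ is fixed by $\ker\ell_x$. By Proposition 3.2, some $G_{A'b}$ fixes all values of $g$. But then $g$ is constant on any $A'b$-homogeneous coset of $\mathfrak m$ in $\mathcal O^\times$, a contradiction. So (C3) holds.

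**Case 2.** Suppose there are no such data. We show that $D$ is RV-internal, contrary to hypothesis. Fix $A$, containing a generator $t$ of $\mathfrak m$ if there is one.

*Claim.* Every $e\in D$ lies in $\operatorname{dcl}(A^+x)$ for some tuple $x$ such that $P_x$ is $A$-homogeneous. If $\mathfrak m$ is not principal, $x$ can be taken empty.

Suppose $e\in\operatorname{dcl}(A^+xa_1\dots a_s)$, with $P_x$ homogeneous over $A$ and $s\geq1$. This holds initially with $x$ empty and $s=n$, and we show how to decrease $s$. Put $A'=Axa_1\dots a_{s-1}$ and $\Omega=G_{A'}a_s$. Write $e=f(a_s)$ with $f:K\to D$ definable over $A'^+$.

If $f$ is constant on $\Omega$, then $e\in\operatorname{dcl}(A'^+)$, and we discard $a_s$. Otherwise choose $y\in\Omega$ with $f(y)\ne f(a_s)$. No point of $\Omega$ is farther from $a_s$ than $y$ is, since that would put us in Case 1. So $\Omega=a_s+(y-a_s)\mathcal O$ is definable. By Lemma 2.2(a) and compactness, $\Omega=a_s+(a_s-c)\mathfrak m$ for some $c\in\operatorname{acl}(A')$. In particular $\mathfrak m$ is principal.

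Put $z=a_s-c$. Then $z(1+\mathfrak m)=\Omega-c$ is $A'$-homogeneous, and $a_s\in\operatorname{dcl}(A'^+z)$. By Lemma 2.2(e), we can append $z$ to $x$ and discard $a_s$. This proves the claim.

If $\mathfrak m$ is not principal, the claim shows that $D$ is RV-internal. Otherwise write $e=\varphi(x)$ with $\varphi:K^r\to D$ definable over $A^+$. Each coordinate line of $P_x$ is a coset of $tx_i\mathcal O$, homogeneous over $A$ and the other coordinates. Since Case 1 fails, $\varphi$ is constant on the cosets of $tx_i\mathfrak m$ in that line. Changing one coordinate at a time shows that $\ker\ell_x$ fixes $e$. So $D=D_1$, and Proposition 3.2 shows that $D$ is RV-internal. ∎

## 5. Differentiation at a cut

Assume $D$ is not RV-internal, and fix $f,B,I$ as in Proposition 4.1. A *scale* is an element of $K\setminus I$. "For all small scales" means for all scales of norm at most that of some fixed scale.

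Fix a scale $j$ whose norm is less than the radius of $B$. From now on, all parameter sets contain $j$ and parameters for $f,B,I$.

Let $R=\{a\in K:aI\subseteq I\}$. This is a definable valuation ring containing $\mathcal O$. Let $\mathfrak p$ be its maximal ideal and $\kappa=R/\mathfrak p$. We use the following elementary observations freely.

* If $u\in R^\times$ and $\delta$ is a scale, then $u\delta$ is a scale. So every element of $I$ has norm less than $|u\delta|$.
* An element $a\in R$ lies in $\mathfrak p$ if and only if $|a|<|u|$ for all $u\in R^\times$.
* Every finite subset of $R$ is bounded in norm by some $b\in R^\times$ with $|b|\ge1$.

### The calculus

A *pointed map* is a definable $\alpha:K^r\to D$ with $\alpha(0)=0$. Put $(\alpha\oplus\beta)(\varepsilon,\eta)=\alpha(\varepsilon)+\beta(\eta)$.

Let $\alpha:K^r\to D$ and $\beta:K^s\to D$ be pointed maps, and let $L\in M_{s\times r}(R)$. Write $\alpha\to_L\beta$ if for every $u\in R^\times$, for all small scales $\delta$,
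$$\forall\varepsilon\in(\delta\mathcal O)^r\ \ \exists\eta\in K^s:\qquad \alpha(\varepsilon)=\beta(\eta)\quad\text{and}\quad|\eta-L\varepsilon|<|u\delta|.\tag{1}$$
Condition (1) depends only on $L$ modulo $\mathfrak p$, so we also regard $L$ as a matrix over $\kappa$. Write $\alpha\preceq\beta$ if $\alpha\to_L\beta$ for some $L$.

Call $\beta$ an *immersion* if there is a scale $\delta_0$ such that, for $\eta,\eta'\in(\delta_0\mathcal O)^s$, the equality $\beta(\eta)=\beta(\eta')$ implies $\eta-\eta'\in I^s$.

**Lemma 5.1.**

(a) *If $\alpha\to_L\beta\to_{L'}\gamma$, then $\alpha\to_{L'L}\gamma$.*

(b) *If $\alpha\to_L\beta$, then $a\alpha\to_La\beta$ for all $a\in D$. If also $\alpha'\to_{L'}\beta'$, then $\alpha\oplus\alpha'\to_{L\oplus L'}\beta\oplus\beta'$.*

(c) *If $\beta$ is an immersion, there is at most one $L$ over $\kappa$ with $\alpha\to_L\beta$.*

(d) *If $\beta:K^s\to D$ is an immersion, then $s\le n$.*

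*Proof.* In (1) it suffices to consider $|u|\le1$. Let $b\in R^\times$ bound 1 and the entries of the matrices involved.

(a) For small $\delta$ and $|\varepsilon|\le|\delta|$, find $\eta$ with $\alpha(\varepsilon)=\beta(\eta)$ and $|\eta-L\varepsilon|<|u\delta/b|$. Then $|\eta|\le|b\delta|$. Apply the second relation with $u/b$ at the scale $b\delta$. It gives $\theta$ with $\beta(\eta)=\gamma(\theta)$ and $|\theta-L'\eta|<|u\delta|$. So $|\theta-L'L\varepsilon|<|u\delta|$.

(b) This is immediate.

(c) Suppose $L$ and $L'$ both work. For small $\delta$, let $\varepsilon$ be $\delta$ times a standard basis vector. The resulting $\eta,\eta'$ have norm at most $|b\delta|$, so $\eta-\eta'\in I^s$. Hence $|(L-L')\varepsilon|<|u\delta|$. Since $u$ was arbitrary, $L\equiv L'\pmod{\mathfrak p}$.

(d) Let $\delta_0$ witness that $\beta$ is an immersion, and let $\delta$ be a scale with $|\delta|<|\delta_0|$. Let $A$ contain $\delta$ and define $\beta$. By Ramsey's theorem and Lemma 2.2(d), there is an $A$-homogeneous box $\eta+(\delta\mathcal O)^s\subseteq(\delta_0\mathcal O)^s$. Write $\beta(\eta)=\pi(a)$. Each $\sigma\in G_{Aa}$ satisfies $\beta(\sigma\eta)=\beta(\eta)$, so $\sigma\eta-\eta\in I^s$. Thus no ball $\eta_i+\delta\mathcal O$ is $Aa$-homogeneous. Lemma 2.2(a),(c) give $s\le n$. ∎

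### Maximal immersions

For $c\in D^r$ and $x\in B^r$ put
$$\beta_{c,x}(\eta)=\sum_{i=1}^rc_i\big(f(x_i+\eta_i)-f(x_i)\big).$$
Call $(c,x)$ *generic over $A$* if $c\in\operatorname{dcl}(A)$ and the $x_i$ are distinct terms, in any order, of an infinite $A$-indiscernible sequence in $B$ whose terms are distinct modulo $j\mathcal O$. In that case $x+(j\mathcal O)^r$ is $A$-homogeneous. *Generic* means generic over some $A$.

Such sequences exist because $B$ contains infinitely many cosets of $j\mathcal O$. By (C2), $\beta_{1,x}$ is an immersion for every $x\in B$. So by Lemma 5.1(d), there is a largest $m\ge1$ such that $\beta_{c,x}$ is an immersion for some generic pair of length $m$.

**Lemma 5.2.** *Let $\beta_{c,x}$ be an immersion with $(c,x)$ of length $m$. Let $d\in D^r$ and $y\in B^r$, and suppose that $((d,c),(y,x))$ is generic. Then $\beta_{d,y}\oplus\beta_{c,x}\preceq\beta_{c,x}$. In particular, $\beta_{d,y}\preceq\beta_{c,x}$.*

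*Proof.* The last assertion follows by composing with a coordinate inclusion. By Lemma 5.1(a),(b), we can absorb the summands of $\beta_{d,y}$ one at a time. So assume $r=1$.

Let $A$ witness genericity. Put $w=(y,x)$ and $P=w+(j\mathcal O)^{m+1}$, and write points of $P$ as $z=(z_0,\bar z)$. Let $\delta_0\in j\mathcal O$ be a scale witnessing that $\beta_{c,x}$ is an immersion. Define
$$\Psi(z)=\sum_{i=1}^m c_if(z_i)-d\,f(z_0),\qquad P_0=w+(\delta_0\mathcal O)^{m+1},\qquad Q=\{z\in P_0:\Psi(z)=\Psi(w)\}.$$
The set $Q$ is $(Aw)^+$-definable. Any two of its points are $G_A$-conjugate, and an element of $G_A$ sending one to the other preserves $Q$. By (C1) and the choice of $\delta_0$,
$$z,z'\in Q,\quad z_0-z_0'\in\mathfrak mI\quad\Longrightarrow\quad\bar z-\bar z'\in I^m.\tag{2}$$

*Step 1: the projection $Q_0$ of $Q$ to the coordinate $z_0$ contains a ball whose radius is the norm of a scale.*

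Let $Q_i$ be the $i$-th projection of $Q$. Lemma 2.1 gives $w_i+(z_i-w_i)\mathfrak m\subseteq Q_i$ for all $z\in Q$. By (C3), either $Q_i\subseteq w_i+I$, or $Q_i$ contains a coset of $\delta\mathcal O$ for some scale $\delta$. In the latter case, after decreasing $\delta$, we can take this coset $Aw$-homogeneous.

By maximality of $m$, the map $\beta_{(-d,c),w}$ is not an immersion. So two points of $P_0$ that are incongruent modulo $I^{m+1}$ have the same image under $\Psi$. By homogeneity, we may take one of them to be $w$. Thus the latter case occurs for some $i$.

Suppose that $Q_0\subseteq w_0+I$, so that this $i$ is positive. Then there are $z\in Q$ and $\sigma\in G_{Aw}$ with $\sigma z_i-z_i\notin I$. But $\sigma z\in Q$, and $\sigma$ fixes $\operatorname{rv}(z_0-w_0)$, so
$$\sigma z_0-z_0\in(z_0-w_0)\mathfrak m\subseteq\mathfrak mI.$$
This contradicts (2).

*Step 2: $\beta_{d,z_0}\preceq\beta_{c,\bar z}$ for every $z\in P$.*

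By Step 1, choose $z\in Q$ and a scale $\delta_1$ such that $z_0+\delta_1\mathcal O$ is contained in $Q_0$ and is $Aw$-homogeneous. By (2), $Q$ induces an $(Aw)^+$-definable function $Q_0\to(K/I)^m$. Apply Lemma 2.3 to its coordinates on this ball, obtaining lifts $h_i$ and slopes $\lambda_i$.

By (2) and the equality in Lemma 2.3, $\lambda_i\mathfrak mI\subseteq I$. This implies $\lambda_i\in R$. Indeed, if $\varepsilon\in I$ and $\lambda_i\varepsilon\notin I$, then (C3) gives $\mu\in\mathfrak m$ with $\mu\lambda_i\varepsilon\notin I$.

For $\varepsilon\in\delta_1\mathcal O$, choose $\eta$ with $z+(\varepsilon,\eta)\in Q$. Then $\beta_{d,z_0}(\varepsilon)=\beta_{c,\bar z}(\eta)$. Also $\eta_i\equiv h_i(z_0+\varepsilon)-h_i(z_0)\pmod I$. So $\eta_i-\lambda_i\varepsilon$ is the sum of an element of $I$ and a term of norm at most $|b\varepsilon^2/\delta_1|$, where $b\in R^\times$ bounds 1 and the $\lambda_i$. For $|u|\le 1$, this gives (1) at all scales with $|\delta|<|u\delta_1/b|$.

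This proves the assertion at one point of $P$. Homogeneity gives it at all points.

*Step 3: uniformity.*

By homogeneity, $\beta_{c,\bar z}$ is an immersion for each $z\in P$. So there is a unique $\lambda(z)\in\kappa^m$ with $\beta_{d,z_0}\to_{\lambda(z)}\beta_{c,\bar z}$. The map $\lambda$ is the restriction of an $A$-definable partial function. Since $G_A$ fixes norms, for each $u$ the same bound on $\delta$ in (1) works for every $z\in P$.

Apply Lemma 2.3, with $\mathfrak p$ in place of $I$, to each coordinate of $\lambda$ along each coordinate line of $P$ through $w$. The lifts take values in $R$. Taking $\varepsilon=j$ shows that each slope $\mu$ satisfies $\mu j\in R$. Let $b'\in R^\times$ bound these finitely many elements. By homogeneity, the resulting estimates hold at every point of $P$. Changing one coordinate at a time, we find that $\lambda(z)-\lambda(w)$ has a lift of norm at most $|b'/j|\,|z-w|$.

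Now fix $u$. Let $\delta$ be a small scale, $\varepsilon\in\delta\mathcal O$ and $\theta\in(\delta\mathcal O)^m$. Apply (1) at $z=(y,x+\theta)$ to obtain $\eta$ with
$$\beta_{d,y}(\varepsilon)=\beta_{c,x+\theta}(\eta),\qquad|\eta-\lambda(z)\varepsilon|<|u\delta|.$$
If $|\delta|<|uj/b'|$, then also $|\eta-\lambda(w)\varepsilon|<|u\delta|$. Finally,
$$\beta_{d,y}(\varepsilon)+\beta_{c,x}(\theta)=\beta_{c,x}(\theta+\eta).$$
Hence $\beta_{d,y}\oplus\beta_{c,x}\to_{(\lambda(w),\,\mathrm{Id})}\beta_{c,x}$. ∎

**Proposition 5.3.** *There is a definable unital ring embedding $\rho:D\to M_m(\kappa)$.*

*Proof.* Fix a pair $(c,x)$ of length $m$, generic over $A$, such that $\beta=\beta_{c,x}$ is an immersion. After permuting coordinates, we may assume that $x$ consists of the first $m$ terms of a witnessing sequence of order type $\omega$.

Let $a\in D$, and choose $A'\supseteq A$ with $a\in\operatorname{dcl}(A')$. By Ramsey's theorem and compactness, append an infinite $A'$-indiscernible sequence so that the concatenation is $A$-indiscernible. Let $x',x''$ be the first two blocks of $m$ new terms. Put $\beta'=\beta_{c,x'}$ and $\beta''=\beta_{c,x''}$. Both are immersions, since $x,x',x''$ have the same type over $A$.

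Lemma 5.2 gives
$$\beta\preceq\beta',\quad\beta\preceq\beta'',\quad\beta''\preceq\beta,\quad\beta'\oplus\beta''\preceq\beta'',\quad a\beta'\preceq\beta''.$$
The last relation uses genericity over $A'$; the others use genericity over $A$. Therefore
$$\beta\oplus\beta\preceq\beta'\oplus\beta''\preceq\beta\qquad\text{and}\qquad a\beta\preceq a\beta'\preceq\beta.$$

Let $\rho(a)$ be the unique matrix over $\kappa$ with $a\beta\to_{\rho(a)}\beta$. The map $\rho$ is definable, and $\rho(1)=\mathrm{Id}$. The chain $ab\beta\to_{\rho(b)}a\beta\to_{\rho(a)}\beta$ gives $\rho(ab)=\rho(a)\rho(b)$.

Composing with the two coordinate inclusions shows that the matrix of $\beta\oplus\beta\preceq\beta$ is $(\mathrm{Id},\mathrm{Id})$. Now consider
$$(a+b)\beta\to a\beta\oplus b\beta\to\beta\oplus\beta\to\beta,$$
where the first matrix is that of the diagonal map. This gives $\rho(a+b)=\rho(a)+\rho(b)$. Finally, $\rho$ is injective because $D$ is a division ring. ∎

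### Proof of Theorem A in residue characteristic 0

The two forms of alternative (1) are equivalent by (H2). Suppose $D$ is not RV-internal, and take $\rho$ as above. Then $R\ne\mathcal O$, because $M_m(k)$ is RV-internal. So $\mathfrak p\subsetneq\mathfrak m$.

The definable ring $E=\{z\in R:(z+\mathfrak p)\mathrm{Id}\in\rho(D)\}$ contains $\mathbb Z$. By (H1) it contains $i+\mathfrak m$ for some integer $i$, and hence it contains $\mathfrak m$. Its image in $\kappa$ is a subfield.

Fix $s\in\mathfrak m\setminus\mathfrak p$. Every $z\in R$ is a quotient of an element of $\mathfrak m$ by an element of $\mathfrak m\setminus\mathfrak p$: use $(zs)/s$ if $z\in\mathcal O$, and $s/(s/z)$ otherwise. So this subfield is $\kappa$. Thus $\kappa\,\mathrm{Id}\subseteq\rho(D)\subseteq M_m(\kappa)$, which gives alternative (2).

To see that the alternatives are exclusive, let $R\supsetneq\mathcal O$ be definable and let $A$ be any parameter set. The residue map of $R$ is nonconstant on an $A$-homogeneous coset of $\mathfrak m$ in $\mathcal O$. So $G_A$ does not fix $\kappa$ pointwise, and $\kappa$ is not RV-internal. ∎

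## 6. Theorem A in mixed characteristic

Let $K$ be a saturated $\mathcal L$-structure of residue characteristic $p>0$. Put $\mathcal O_c=\mathcal O[1/p]$. This is a proper valuation ring of $K$, with maximal ideal $\mathfrak m_c=\bigcap_NN\mathfrak m$.

By [CHRV, Theorem 2.2.8], the expansion $K_c=(K,\mathcal O_c)$ is 1-h-minimal with respect to $\mathcal O_c$, which has residue characteristic 0. So Theorem A holds for $D$ in $K_c$. We must remove the new predicate from its conclusion. Note that every $\mathcal L$-automorphism of $K$ is an automorphism of $K_c$.

**Alternative (1).** An element of the leading term sort $\mathrm{RV}_c$ of $K_c$ is determined by its countably many images in the sorts $\mathrm{RV}_N$. Suppose $D$ is $\mathrm{RV}_c$-internal over $A$. Then each $e\in D$ is fixed by all $\mathcal L$-automorphisms fixing $A$ and a suitable countable subset of $\bigcup_N\mathrm{RV}_N$. Hence $e$ is $\mathcal L$-definable over those parameters. By compactness, $D$ is $\mathrm{RV}_N$-internal in $\mathcal L$ for a single $N$.

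Likewise, the preimage in $\mathrm{RV}_c^r$ of an $\mathcal L$-definable set $X\subseteq\mathrm{RV}_N^r$ is definable in $K_c$ over finitely many elements of $\mathrm{RV}_c$. The same automorphism argument shows that $X$ is $\mathcal L$-definable over some $\mathrm{RV}_{N'}$. This gives the equivalence of the two forms of (1).

**Alternative (2).** Here we have $R\supsetneq\mathcal O_c$ and a homomorphism $\varphi$ from $R$ to the centre of $D$, with kernel $\mathfrak p$. Both are definable in $K_c$ over some finite $A$.

Choose $s\in\mathfrak m_c\setminus\mathfrak p$. The set $\mathcal O/s\mathcal O$ is infinite and $\mathcal L$-definable. By saturation, some coset $x+s\mathcal O\subseteq\mathcal O$ misses the algebraic closure of $A$ in $K_c$. By (H1) in $K_c$, all elements of $x+s\mathfrak m_c$ have the same $\mathcal L$-type over $A$.

The element $\varphi(x)$ is fixed by all $\mathcal L$-automorphisms over $Ax$. So $\varphi(x)=g(x)$ for some $\mathcal L(A)$-definable $g$. Applying automorphisms over $A$ shows that $\varphi=g$ on $x+s\mathfrak m_c$. Thus
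$$\varphi(\varepsilon)=g(x+\varepsilon)-g(x)\qquad(\varepsilon\in s^2\mathcal O).$$
So the restriction of $\varphi$ to $s^2\mathcal O$ is $\mathcal L$-definable. Its kernel is $\mathfrak p$, because $\mathfrak p=s^2\mathfrak p\subseteq s^2\mathcal O$. Hence $\mathfrak p$ and $R$ are $\mathcal L$-definable. As before, every element of $R$ is a quotient of an element of $s^2\mathcal O$ by an element of $s^2\mathcal O\setminus\mathfrak p$. So $\varphi$ is $\mathcal L$-definable.

**Exclusivity.** By saturation, $\mathcal O_c$ is not $\mathcal L$-definable. So an $\mathcal L$-definable ring containing $\mathcal O$ and $\mathbb Q$ strictly contains $\mathcal O_c$. Also, each $\mathrm{RV}_N$ is a quotient of $\mathrm{RV}_c$. Each alternative in $K$ therefore implies the same alternative in $K_c$, where they are exclusive. ∎

## 7. Proofs of Theorem B and Corollary C

By Theorem A and stable embeddedness, it suffices to show that an $\mathrm{RV}_N$-internal field $F$ is $k$-internal or $\Gamma$-internal.

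First, $\mathcal O/N\mathfrak m$ is $k$-internal. In residue characteristic 0 it equals $k$. In the finitely ramified case, write $N\mathfrak m=\varpi^r\mathcal O$ with $\varpi$ a uniformizer. The class of $\sum_{i<r}a_i^{p^r}\varpi^i$ modulo $\varpi^r$ depends only on the residues of the $a_i\in\mathcal O$. Since $k$ is perfect, every class arises in this way. In both cases, the fibres of the valuation map on $\mathrm{RV}_N$ are therefore $k$-internal.

Fix a definable surjection $\tau:X\to F$ with $X\subseteq\mathrm{RV}_N^l$. For $e\in F$, let $S(e)\subseteq(\Gamma\cup\{0\})^l$ be the set of coordinatewise valuations of points of $\tau^{-1}(e)$. Write $e\sim e'$ if $S(e)=S(e')$.

Each class is $k$-internal, since it lies in the image of a single fibre of the valuation map. By orthogonality, each $k$-internal subset of $F$ meets only finitely many classes. By compactness, there is $M$ such that every additive translate of every class meets at most $M$ classes.

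**Case 1: some class $Y_0$ is infinite.** We use a version of the usual stabilizer argument. The abelian group $(F,+)$ is amenable, so it carries a translation-invariant finitely additive probability measure $\mu$ on all its subsets. Put
$$Z=\big\{d\in F:\ \mu\{g:g+d\sim g\}\ge(M+1)^{-2}\big\}.$$

Suppose $d_1,\dots,d_L\in Z$ are pairwise inequivalent. For each $g$, at most $M$ of them satisfy $g+d_i\sim g$, since such $d_i$ lie in a translate of the class of $g$. Integrating gives $L\le M(M+1)^2$. Thus $Z$ is contained in a finite union $Y$ of classes, and $Y$ is $k$-internal.

Next let $e_0,\dots,e_M$ be distinct and equivalent. For each $g$, two of the elements $g+e_i$ are equivalent. So for some $i\ne i'$, the set $\{g:g+e_i\sim g+e_{i'}\}$ has measure at least $(M+1)^{-2}$. By invariance, $e_i-e_{i'}\in Z$.

For $a\in F^\times$, the set $aY_0$ is infinite and $k$-internal, so it contains $M+1$ distinct equivalent elements. Hence $a(y-y')\in Y$ for some distinct $y,y'\in Y_0$. Every element of $F^\times$ thus has the form $z/(y-y')$ with $z\in Y$ and $y\ne y'$ in $Y_0$. So $F$ is $k$-internal.

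**Case 2: all classes are finite.** By compactness their sizes are bounded. Let $A$ define all the data. The group $H=\operatorname{Aut}(K/A\cup\Gamma)$ acts on $F$ by field automorphisms and preserves each class. So every element of $F$ is separable of bounded degree over the fixed field $F^H$. By the primitive element theorem, $F=F^H(e)$ for some $e$. Stable embeddedness gives $F^H\subseteq\operatorname{dcl}(A\cup\Gamma)$. Hence $F\subseteq\operatorname{dcl}(Ae\cup\Gamma)$, and $F$ is $\Gamma$-internal by compactness. This proves Theorem B. ∎

For Corollary C, the only valuation ring of $k((t))$ strictly containing $k[[t]]$ is $k((t))$ itself. The induced structures on $k$ and $\Gamma$ are the pure field and $(\mathbb Z,+,<)$ [Pas]. The latter interprets no infinite field: such a field would be a countably infinite field interpretable in $\mathbb Q_p$, contrary to [HHP]. Now apply Theorem B. ∎

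## References

[ADJ] S. Anscombe, P. Dittmann, F. Jahnke, *Ax–Kochen–Ershov principles for finitely ramified henselian fields*, arXiv:2305.12145.

[AH] J. P. Acosta López, A. Hasson, *On groups and fields definable in 1-h-minimal fields*, arXiv:2303.01127.

[CH] Z. Chatzidakis, E. Hrushovski, *Model theory of difference fields*, Trans. Amer. Math. Soc. 351 (1999).

[CHR] R. Cluckers, I. Halupczok, S. Rideau-Kikuchi, *Hensel minimality I*, Forum Math. Pi 10 (2022), e11.

[CHRV] R. Cluckers, I. Halupczok, S. Rideau-Kikuchi, F. Vermeulen, *Hensel minimality II: Mixed characteristic and a diophantine application*, Forum Math. Sigma 11 (2023), e89.

[HHP] Y. Halevi, A. Hasson, Y. Peterzil, *Interpretable fields in various valued fields*, Adv. Math. 404 (2022); arXiv:2109.00569.

[HK] Y. Halevi, I. Kaplan, *Saturated models for the working model theorist*, Bull. Symb. Log. 29 (2023).

[HR] E. Hrushovski, S. Rideau-Kikuchi, *Valued fields, metastable groups*, Selecta Math. 25 (2019).

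[J1] W. Johnson, *Dp-finite fields I(A): The infinitesimals*, Ann. Pure Appl. Logic 172 (2021).

[J2] W. Johnson, *Generic differentiability and P-minimal groups*, arXiv preprint, 2024.

[M] J. Maříková, *Type-definable and invariant groups in o-minimal structures*, J. Symb. Log. 72 (2007).

[OPP] M. Otero, Y. Peterzil, A. Pillay, *On groups and rings definable in o-minimal expansions of real closed fields*, Bull. London Math. Soc. 28 (1996).

[Pas] J. Pas, *Uniform p-adic cell decomposition and local zeta functions*, J. Reine Angew. Math. 399 (1989).

[W] P. Wang, *On groups and fields interpretable in NTP₂ fields*, arXiv:2402.09143.
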